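\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{theo}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\cQ}{\mathsf{Q}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\title[Irregular minimal affinizations]
{Graded quiver varieties and irregular minimal affinizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chari-Pressley classified the minimal affinizations of a dominant
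weight, except for the irregular weights of types $\mathrm{D}_{n}$
$(n \ge 5)$ and $\mathrm{E}$.
We give a classification for every irregular weight of type
$\mathrm{D}$, by proving that Chari's order on the relevant modules
is decided by a few explicit weights.
The main tool is a constraint on $q$-characters which comes from
vanishing cycles on graded quiver varieties.
In type $\mathrm{E}$, where our results are partial, we determine the
minimal affinizations of order two and construct one of order zero.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
Let $\g$ be a complex simple Lie algebra and $\lambda$ a dominant weight.
Outside type $\mathrm{A}$, the simple $U_{q}(\g)$-module of highest
weight $\lambda$ usually does not extend to the quantum loop algebra
$U_{q}(L\g)$.
Chari~\cite{C95} therefore considered all the finite-dimensional simple
$U_{q}(L\g)$-modules of highest weight $\lambda$ and ordered them by
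their $U_{q}(\g)$-multiplicities.
The minimal ones are the \emph{minimal affinizations} of $\lambda$.
They include the Kirillov-Reshetikhin modules.

Chari and Pressley~\cite{C95, CP95, CP96a} classified the minimal
affinizations with one exception.
In types $\mathrm{D}$ and $\mathrm{E}$, deleting the trivalent vertex
from the Dynkin diagram leaves three \emph{legs}.
The weight $\lambda$ is \emph{irregular} if its support meets every leg
and omits the trivalent vertex.
They solved this case only for $\mathrm{D}_{4}$~\cite{CP96b}, where the
number of minimal affinizations is already unbounded as $\lambda$ varies.

Any two legs span a subdiagram of type $\mathrm{A}$.
Following Moura-Pereira~\cite{MP}, we define the \emph{order} of a
module to be the number of these three subdiagrams on which its
Drinfeld polynomials define a minimal affinization.
For an irregular weight the order is at most two, so the three
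subdiagrams impose competing requirements.
In this paper we determine the outcome of this competition
in type $\mathrm{D}$.

\subsection{}
The Drinfeld polynomials of a minimal affinization are known on each
leg separately.
In type $\mathrm{D}$ this leaves a pair $\bu$ of integers, the positions
of the two short legs relative to the long one.
For certain positions, we say that two legs are \emph{linked}, and we
attach to the link an explicit element of the root lattice
(Definition~\ref{Def:link}).
Comparing the links of two pairs $\bu, \bu'$ gives a short list of
weights called \emph{marks}, each favouring one of the two
(Definition~\ref{Def:mark}).

\begin{theo}[= Theorem~\ref{Thm:main}]
\label{theo:main}
Let $\lambda$ be an irregular weight of type $\mathrm{D}_{n}$.
There is an explicit finite set of \emph{admissible} pairs with the
following properties.
\begin{enumerate}
\item The module attached to an admissible pair $\bu$ is at most the one
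attached to an admissible pair $\bu'$ if and only if every minimal mark
favours $\bu$.
\item The minimal affinizations of $\lambda$ are, up to equivalence,
the modules attached to the admissible pairs that are minimal for this
relation.
\end{enumerate}
\end{theo}

When $\lambda$ is supported at three vertices, the answer is a list given
by linear inequalities (Corollary~\ref{Cor:list}).
Our method also gives the following.

\begin{theo}[= Theorems~\ref{Thm:two} and \ref{Thm:zero}]
\label{theo:E}
In types $\mathrm{D}$ and $\mathrm{E}$, every irregular weight has exactly
three equivalence classes of minimal affinizations of order two.
Minimal affinizations of order zero exist in types $\mathrm{D}_{n}$
$(n \ge 6)$, $\mathrm{E}_{6}$, $\mathrm{E}_{7}$ and $\mathrm{E}_{8}$.
\end{theo}

The proofs locate the first weights at which a tensor product of simple
modules is larger than its top composition factor.
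Such a weight comes from a monomial that occurs in the $q$-character of
one factor and, after reversing the spectral parameters, in that of the
other.
We bound these monomials from below by studying critical points of a
function on a graded quiver variety.

\subsection{Remark}
We do not obtain a full classification in type $\mathrm{E}$.
There the preprojective algebra has more paths between two legs, and we
have no analog of Lemma~\ref{Lem:pair}.

The closest earlier works are Pereira's thesis~\cite{P14} on irregular
weights of type $\mathrm{D}$ and the papers of
Moura-Pereira~\cite{MP19, MP}.
The links (L1) and (L2) below correspond to their reducibility conditions
in type $\mathrm{A}$~\cite{MP19}, and the case of order two in type
$\mathrm{D}$ is due to them.
We could not consult \cite{P14, MP} while writing, so
Theorem~\ref{theo:main} may overlap with them further.
To our knowledge, the statements in type $\mathrm{E}$ are new.
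The idea of describing simple modules by a potential on a quiver variety
is due to Varagnolo-Vasserot~\cite{VV23}.

\subsection*{Organization}
Section~\ref{Sec:prelim} collects known results.
Section~\ref{Sec:tools} proves three general lemmas on $q$-characters.
We apply them to links in Section~\ref{Sec:links} and deduce
Theorem~\ref{theo:main} in Section~\ref{Sec:class}.
Section~\ref{Sec:E} contains the proof of Theorem~\ref{theo:E}.

\subsection*{Convention}
We work over $\C$, and $q \in \C^{\times}$ is not a root of unity.
Modules are finite-dimensional and of type $\mathbf{1}$.
Vectors of non-negative integers are ordered coordinatewise, with
maximum $\vee$ and minimum $\wedge$.
An \emph{exponent} of a polynomial is the exponent vector of a monomial
with non-zero coefficient.


\section{Minimal affinizations}
\label{Sec:prelim}

This section fixes notation and states the results that we quote.

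\subsection{$q$-characters}
Let $\g$ be simply laced, with Dynkin diagram $I$, simple roots
$\alpha_{i}$ and $\cQ^{+} = \sum_{i} \Z_{\ge 0}\alpha_{i}$.
The simple $U_{q}(L\g)$-modules $L(m)$ are indexed by the dominant
monomials $m$ of~\cite{FR99}.
We write $Y_{i,p}$ and $A_{i,t}$ for $Y_{i,q^{p}}$ and $A_{i,q^{t}}$, and
we use only those $Y_{i,p}$ for which $p \in \Z$ has the parity of $i$
in a fixed bipartition of $I$.
No character is lost in this way.
Indeed, a general simple module is a tensor product of spectral shifts of
such modules, and the product stays simple if its factors are placed far
apart inside this lattice.

For $v = \sum v_{i,t}\ee_{i,t}$ with $v_{i,t} \in \Z_{\ge 0}$, we put
$A^{-v} = \prod A_{i,t}^{-v_{i,t}}$ and
$|v| = \sum v_{i,t}\alpha_{i}$.
We refer to $t$ as the \emph{degree}.
Write the $q$-character of $L(m)$ as $mF(m)$, and set
$$
F(m) = \sum_{v} c_{m}(v)A^{-v}, \qquad
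\chi(m) = \sum_{v} c_{m}(v)e^{-|v|}.
$$
The \emph{reversal} $m \mapsto \bar{m}$, $v \mapsto \bar{v}$ changes the
sign of every degree. We define
$$
P(m) = \{ v \mid c_{m}(v) \neq 0 \}, \qquad
P^{*}(m) = \{ \bar{v} \mid v \in P(\bar{m}) \}.
$$
Two monomials are \emph{congruent} if they differ by a translation of the
degrees, possibly composed with the reversal.
The following facts are standard \cite{C95, CP96a, FM01}.
\begin{itemize}
\item[(Q1)] The coefficients of $F(m)F(m') - F(mm')$ are non-negative.
\item[(Q2)] Let $J \subset I$. Setting $A_{i,t}^{-1} = 0$ for
$i \notin J$ turns $F(m)$ into the product, over the connected components
of $J$, of the polynomials $F$ of the restrictions of $m$.
\item[(Q3)] Congruent monomials have the same $\chi$.
\end{itemize}

\subsection{Chari's order}
For $m, m'$ of the same weight $\lambda$, we write $m \preceq m'$ if every
minimal exponent $\beta \in \cQ^{+}$ of $\chi(m') - \chi(m)$ has a positive
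coefficient.
This is Chari's order, because the characters of simple
$U_{q}(\g)$-modules are unitriangular.
The monomials are \emph{equivalent} if $\chi(m) = \chi(m')$.
There are finitely many equivalence classes~\cite{C95}, and $L(m)$ is a
\emph{minimal affinization} if its class is minimal.
By (Q2), the relation $\preceq$ survives restriction to a connected
subdiagram, and the minimal exponents of $\chi(m') - \chi(m)$ have
connected support.

A \emph{ladder} is a monomial $\prod_{s=1}^{a} Y_{i_{s},p_{s}}$ such that
$i_{1}, \ldots, i_{a}$ lie in this order on a geodesic of $I$, with
repetitions allowed, and $p_{s+1} = p_{s} + \dist(i_{s}, i_{s+1}) + 2$.
It is a \emph{string} if all the $i_{s}$ are equal.

\begin{Thm}[Chari-Pressley~\cite{CP96a}]
\label{Thm:CP}
In type $\mathrm{A}$, the module $L(m)$ is a minimal affinization if and
only if $m$ is a ladder.
In types $\mathrm{D}$ and $\mathrm{E}$, if $L(m)$ is a minimal affinization,
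then the restriction of $m$ to each leg is a ladder.
\end{Thm}

\subsection{Strings}
Let $\Pi$ be the preprojective algebra of $I$, with arrows of degree $-1$.
Let $E_{i}$ be the graded injective module whose socle is at the vertex $i$
in degree $0$.
For a graded submodule $G \subset E_{i}$, we denote by $[G]_{p}$ its graded
dimension vector, with the degrees raised by $p+1$.

Let $m = Y_{i,p_{1}} \cdots Y_{i,p_{a}}$ be a string.
By Hernandez-Leclerc~\cite[Theorem 4.8]{HL16}, the number $c_{m}(v)$ is the
Euler characteristic of the variety of graded $\Pi[\epsilon]$-submodules
of dimension $v$ in $E_{i} \otimes \C[\epsilon]/(\epsilon^{a})$, shifted by
$p_{1}+1$, where $\deg \epsilon = 2$.
We need two special cases.
We call $v$ \emph{thin} if all the coefficients of $|v|$ are at most $1$.

\begin{Prop}
\label{Prop:KR}
With this notation, we have the following.
\begin{enumerate}
\item If $i$ is minuscule and $I$ has type $\mathrm{A}$ or $\mathrm{D}$, then
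$P(m)$ consists of the vectors $\sum_{s}[G_{s}]_{p_{s}}$ for the chains
$G_{1} \subset \cdots \subset G_{a}$ of graded submodules of $E_{i}$.
Each of them has coefficient $1$.
\item For any $i$, the non-zero thin elements of $P(m)$ are the vectors
$\sum_{j \in J} \ee_{j, p_{a}+1+\dist(i,j)}$ with $J \ni i$ connected.
Each of them has coefficient $1$.
\end{enumerate}
\end{Prop}

\begin{proof}
In case (1), the component of $E_{i}$ at each vertex is a cyclic module over
a nilpotent loop $\kappa$ of negative degree.
A homogeneous ideal of $\C[\kappa, \epsilon]/(\kappa^{N}, \epsilon^{a})$ is
monomial, since the two degrees have opposite signs.
So the submodules correspond to the chains.
If $G_{s}$ has dimension $n_{s}$ at a given vertex, then $v$ determines the
strictly increasing sequence $p_{s} - n_{s}\deg\kappa$.
Hence $v$ determines the chain.
In case (2), a thin submodule lies in $E_{i} \otimes \epsilon^{a-1}$ and is
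determined by its support.
\end{proof}


\section{Three lemmas on $q$-characters}
\label{Sec:tools}

In this section, $\g$ is any simply laced simple Lie algebra.
We write $\gamma_{j,i} \in \Pi$ for the geodesic path from $i$ to $j$.

\subsection{Critical points on graded quiver varieties}

\begin{Lem}
\label{Lem:eta}
Let $m = \prod_{s} Y_{i_{s},p_{s}}$.
Let $\mathcal{R}$ be a set of pairs $(s,s')$ with
$p_{s'} = p_{s} + \dist(i_{s}, i_{s'}) + 2$, whose second entries are
distinct.
For each $v \in P(m)$, there exist a graded $\Pi$-module $N$ of dimension
$v$, linear forms $b_{s}$ on $N_{i_{s},p_{s}+1}$, and a $\Pi$-endomorphism
$\eta$ of $N$ of degree $2$, with the following properties.
\begin{enumerate}
\item For each non-zero $\xi \in N_{j,t}$, we have $b_{s}\pi\xi \neq 0$ for
some $s$ and some path $\pi$.
\item For $(s,s') \in \mathcal{R}$, we have
$b_{s'}\eta = b_{s}\gamma_{i_{s},i_{s'}}$.
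\end{enumerate}
For $v \in P^{*}(m)$, the same holds with all the degrees reversed.
\end{Lem}

\begin{proof}
Let $N$ be a graded vector space of dimension $v$.
Consider the triples $(B,a,b)$, where $B$ is an action of the double quiver
of degree $-1$, $a_{s} \in N_{i_{s},p_{s}-1}$, and $b_{s}$ is a linear form
on $N_{i_{s},p_{s}+1}$.
Nakajima's graded quiver variety $\M^{\bullet}$ is the quotient of the set of
triples satisfying the stability condition (1) and the moment map equation
$\Phi = \sum_{s} a_{s}b_{s} + \sum \pm BB = 0$.
The map $\Phi$ is a submersion at stable triples, the variety
$\M^{\bullet}$ is smooth, and the morphism
$\varpi \colon \M^{\bullet} \to \M_{0}^{\bullet}$ to the affine quotient is
projective.
By~\cite[Section 14]{N01}, the number $c_{m}(v)$ counts the shifted
skyscraper sheaves at $0$ among the summands of $\varpi_{*}\C$.

Consider the function
$f = \sum_{(s,s') \in \mathcal{R}} b_{s}\gamma_{i_{s},i_{s'}}a_{s'}$
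on $\M_{0}^{\bullet}$.
Since $f(0) = 0$, its vanishing cycle functor does not kill the skyscraper
sheaf at $0$.
This functor commutes with proper direct images.
Hence $f \circ \varpi$ has a critical point $(B,a,b)$ in $\varpi^{-1}(0)$.
All the invariants $b_{s}\pi a_{s'}$ vanish there, so $a = 0$ by (1), and $B$
makes $N$ a $\Pi$-module.
By the Lagrange multiplier rule, we have
$df = \operatorname{tr}(\eta\, d\Phi)$ at this point for some $\eta$ of
degree $2$.
Varying $B$ shows that $\eta$ commutes with $B$, because $a = 0$.
Varying $a_{s'}$ gives (2).
\end{proof}

Property (1) implies that, for $v \in P(m)$,
\begin{equation}
\label{Eq:cone}
v_{j,t} > 0 \quad \Longrightarrow \quad
t \ge p_{s} + 1 + \dist(i_{s}, j) \ \text{ for some } s.
\end{equation}
Property (2) will be used in the form
\begin{equation}
\label{Eq:prop}
b_{s}\gamma_{i_{s},i_{s'}}\pi\xi \neq 0 \quad \Longrightarrow \quad
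b_{s'}\pi\eta\xi \neq 0.
\end{equation}

\begin{Def}
Let $m = Y_{i,p_{1}} \cdots Y_{i,p_{a}}$ be a string.
We say that $v$ \emph{leaves} $m$ if $v_{i,p_{a}+1} > 0$ and $v_{i,t} = 0$
for $t < p_{1}+1$.
We say that $v$ \emph{enters} $m$ if $v_{i,p_{1}-1} > 0$ and $v_{i,t} = 0$
for $t > p_{a}-1$.
\end{Def}

By \eqref{Eq:cone} and \eqref{Eq:prop}, every non-zero element of $P(m)$
leaves $m$, and every non-zero element of $P^{*}(m)$ enters $m$.
If a sum $v' + v''$ leaves (resp.~enters) $m$, then so does one of its
summands.

\subsection{First terms of a tensor product}

\begin{Lem}
\label{Lem:sing}
Every minimal exponent $v$ of $F(m)F(m') - F(mm')$ belongs to
$P^{*}(m) \cap P(m')$ or to $P(m) \cap P^{*}(m')$.
\end{Lem}

\begin{proof}
We use two exact functors that reverse tensor products: a contravariant one
$\mathbb{D}$ with $\mathbb{D}L(m) \cong L(m)$, and a covariant one $\Omega$
with $\Omega L(m) \cong L(\bar{m})$.
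They come from the duality and the Cartan involution, after twisting by a
diagram automorphism and a spectral shift~\cite{C95, CP96a}.

Let $T \subset L(m) \otimes L(m')$ be generated by the highest weight
vector.
Let $T'$ be its maximal proper submodule, and put
$Q = (L(m) \otimes L(m'))/T$.
Then $mm'A^{-v}$ is a maximal $\ell$-weight of $T' \oplus \mathbb{D}Q$.
The Drinfeld generators $x_{i,r}^{+}$ multiply $\ell$-weights by the
$A_{i,t}$~\cite{MY14}.
So $T'$ or $\mathbb{D}Q \subset L(m') \otimes L(m)$ contains an
$\ell$-highest weight vector $\xi$ of this $\ell$-weight.
Exchanging $m$ and $m'$ if necessary, we assume
$\xi \in L(m) \otimes L(m')$.

We use the coproduct as in~\cite[Section 2]{H10}.
Modulo terms that raise the weight of the second factor, it sends
$x_{i,r}^{+}$ to $x_{i,r}^{+} \otimes 1$, and the loop Cartan generators
$h_{i,r}$ are primitive~\cite{Da98}.
Take a non-zero component of $\xi$ whose second weight is minimal.
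It is killed by all the $x_{i,r}^{+} \otimes 1$, so it is the tensor product
of the highest weight vector of $L(m)$ with a vector of $L(m')$.
The latter has $\ell$-weight $m'A^{-v}$.
Thus $v \in P(m')$.

The submodule generated by $\xi$ is also generated by its lowest weight
line.
Its image under $\Omega$ is therefore an $\ell$-highest weight submodule of
$L(\bar{m}') \otimes L(\bar{m})$, with simple quotient
$L(\bar{m}\bar{m}'A^{-\bar{v}})$.
The previous paragraph now gives $\bar{v} \in P(\bar{m})$.
\end{proof}

\subsection{Monomials that disappear}
For $m' = \prod_{s} Y_{i_{s},p_{s}}$, we put
$$
\langle m', v \rangle = \sum_{s} (v_{i_{s},p_{s}-1} - v_{i_{s},p_{s}+1}).
$$
This number is positive if $m'$ is a string and $v$ enters $m'$.

\begin{Lem}
\label{Lem:vanish}
Assume that $c_{m}(v) = 1$ and $\langle m', v \rangle \neq 0$.
Assume also that $v$ is not the sum of an element of $P(m)$ and a non-zero
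element of $P(m')$.
Then $c_{mm'}(v) = 0$.
\end{Lem}

\begin{proof}
The simple $(q,t)$-characters are bar-invariant and have non-negative
coefficients~\cite{N04}.
Their structure constants are non-negative~\cite{VV03}.
Multiply those of $L(m)$ and $L(m')$, and normalize the coefficient of $mm'$
to be $1$.
By the commutation rule between the $A_{i,t}$ and the $Y_{j,p}$, the
coefficient of $mm'A^{-v}$ is $t^{\pm\langle m', v \rangle}$.
Its coefficient in the $(q,t)$-character of $L(mm')$ is bounded by this
power and is bar-invariant.
Hence it is zero.
\end{proof}


\section{Links in type $\mathrm{D}$}
\label{Sec:links}

In this section and the next, $\g$ has type $\mathrm{D}_{n}$ with $n \ge 4$.

\subsection{Configurations}
We call the trivalent vertex $0$, the spin vertices $x$ and $y$, and the
remaining vertices $1, \ldots, n-3$ in order of their distance from $0$.
The legs are denoted by $x, y, z$.
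Fix an irregular weight
$$
\lambda = a_{x}\varpi_{x} + a_{y}\varpi_{y} + \sum_{s=1}^{M}\varpi_{d(s)},
\qquad 1 \le d(1) \le \cdots \le d(M),
$$
and put $\mu(D) = \#\{ s \mid d(s) \le D \}$.
A \emph{configuration} is a pair $\bu = (u_{x}, u_{y}) \in \Z^{2}$.
Its monomial is $m(\bu) = m_{x}m_{y}m_{z}$, where
$$
m_{k} = \prod_{s=1}^{a_{k}} Y_{k,\,2(u_{k}+s)+1} \quad (k = x,y),
\qquad
m_{z} = \prod_{s=1}^{M} Y_{d(s),\,2s+d(s)}.
$$
By Theorem~\ref{Thm:CP} and (Q3), every minimal affinization is equivalent
to some $L(m(\bu))$.

We set $\theta_{k}(D) = \alpha_{k} + \alpha_{0} + \cdots + \alpha_{D}$ and
$\theta = \alpha_{y} + \theta_{x}(d(1))$.
If $m_{z}$ is not a string, we let $d'$ be the second smallest of the
distinct values $d(s)$, and we set
$\theta' = \alpha_{d(1)+1} + \cdots + \alpha_{d'}$.

Let $\{k,l\} = \{x,y\}$.
The module $E_{k}$ has a basis indexed by the shifted staircase
$\{(f,g) \mid 1 \le f \le g \le n-1\}$, and its graded submodules correspond
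to the order ideals.
The element $(f,g)$ has degree $f+g-2$.
It lies at the vertex $g-f-1$ if $f<g$, and the diagonal elements lie
alternately at $k$ and $l$.
Let $G^{(j)}$ be the submodule generated by $(2j+2,2j+2)$, the element of
degree $4j+2$ at $l$.
Its dimension vector is
$$
\delta_{j} = (j+1)(\alpha_{x} + \alpha_{y})
+ \sum_{i=0}^{2j} (2j+1-i)\alpha_{i}.
$$

\begin{Def}
\label{Def:link}
The \emph{links} of $\bu$ are the following arrows between legs.
Each has a \emph{width} $w$, a vector $v$ and a \emph{weight}
$\beta = |v|$.
In the formulas, $\{k,l\} = \{x,y\}$, and the vertex $-1$ means $k$.
\begin{itemize}
\item[(L1)] There is a link $k \to z$ if $w = u_{k} + a_{k} + 2$ satisfies
$1 \le w \le \min(a_{k}, M)$. We put
$$
v = \sum_{s=1}^{w}\sum_{i=-1}^{d(s)} \ee_{i,\,2s+i-1}, \qquad
\beta = \sum_{s=1}^{w}\theta_{k}(d(s)).
$$
\item[(L2)] There is a link $z \to k$ if $u_{k} = s + d(s)$ for some $s$, and
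$w = \mu(d(s)) - s + 1$ is at most $a_{k}$. We put
$$
v = \sum_{h=0}^{w-1}\sum_{i=-1}^{d(s)} \ee_{i,\,2(u_{k}+h)+1-i}, \qquad
\beta = w\,\theta_{k}(d(s)).
$$
\item[(L3)] Let $r = u_{k} - u_{l} + a_{k} + 2$, and let $j \ge 0$ be the
least integer with $w = r + 2j \ge 1$.
There is a link $k \to l$ if $w \le \min(a_{x}, a_{y})$ and $2j < d(1)$.
Its vector is the element of $P(m_{k})$ given by the chain whose last $w$
terms are $G^{(j)}$ and whose other terms are zero.
Thus $\beta = w\delta_{j}$.
\end{itemize}
A link is \emph{thin} if its vector is thin and its weight is less than
$\theta$.
\end{Def}

Put $u_{z} = 0$.
Then a link $k \to l$ implies $u_{k} < u_{l}$.
Hence the links form an acyclic graph, with at most one link between two
legs.
We denote its data by $w_{kl}, v_{kl}, \beta_{kl}$, regardless of the
direction.
The staircase of $G^{(j)}$ is symmetric, so reversal carries the vector in
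(L3) to the vector of the reversed link.

The weight and the direction of a link determine the relative position of
its two legs.
Links $k \to z$ and $z \to k$ can have the same weight only if this weight
is $w\theta_{k}(d(1))$ with $w \le \mu(d(1))$.

\subsection{Lower bounds}

\begin{Lem}
\label{Lem:path}
Let $i$ lie on a leg of a diagram of type $\mathrm{D}$ or $\mathrm{E}$ with
trivalent vertex $0$.
\begin{enumerate}
\item Every path to $i$ from a vertex outside that leg lies in
$\gamma_{i,0}\Pi$.
\item In type $\mathrm{D}$, every path from $k \in \{x,y\}$ to $i \ge 1$ is a
scalar multiple of $\gamma_{i,D}\gamma_{D,k}$ for some $D \ge i$.
If $D > i \ge d(1)$ and this element acts non-trivially on a graded module
of dimension $v$, then $|v| > \theta$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), it suffices to show that the last arrow can be taken to point away
from $0$.
We use induction from the end of the leg.
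If the last arrow points towards $0$, then the preceding one can be taken to
point away from $0$.
The relation at $i$ replaces this loop by the loop through the inner
neighbour of $i$.

For (2), let $\kappa_{k}, \kappa_{l}, \kappa_{z}$ be the three loops of length
two at $0$, with signs chosen so that their sum is zero.
We have $\kappa_{k}^{2} = \kappa_{l}^{2} = 0$, and hence
$\kappa_{k}\kappa_{z} = -\kappa_{z}\kappa_{k} - \kappa_{z}^{2}$.
Also $\kappa_{k}\gamma_{0,k} = 0$.
By (1), the path is therefore a multiple of some
$\gamma_{i,0}\kappa_{z}^{h}\gamma_{0,k}
= \pm\gamma_{i,i+h}\gamma_{i+h,k}$, read as zero if $i+h > n-3$.
The last assertion follows from
$\kappa_{z}\gamma_{0,k} = -\kappa_{l}\gamma_{0,k}$, as this path visits $l$
once and $0$ twice.
\end{proof}

\begin{Lem}
\label{Lem:pair}
Let $k \in \{x,y\}$ and let $l$ be any other leg.
Suppose that $v \in P(m_{l})$ enters $m_{k}$, or that $v \in P^{*}(m_{l})$
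leaves $m_{k}$.
Then $v \ge v_{kl}$ if the two legs are linked, and $|v| > \theta$ otherwise.
\end{Lem}

\begin{proof}
Write $u = u_{k}$ and $a = a_{k}$.
For $l = z$, we apply Lemma~\ref{Lem:eta} to the pairs of consecutive
factors of $m_{z}$.

Suppose first that $v \in P^{*}(m_{z})$ leaves $m_{k}$.
Put $w = u+a+2$ and take a non-zero $\xi \in N_{k,2w-2}$.
We have $b_{s}\pi\xi \neq 0$ for some $s$ and a path $\pi$ of length
$d(s) + 1 + 2(s-w)$.
Thus $s \ge w$.
Write $\pi = \gamma_{d(s),0}\pi_{0}$.
Then \eqref{Eq:prop} gives
$$
b_{s'}\gamma_{d(s'),0}\pi_{0}\eta^{s-s'}\xi \neq 0 \qquad (1 \le s' \le s).
$$
In particular $N_{k,2w-2s} \neq 0$, which forces $s \le a$ and $u < 0$.
If $w \ge 1$, there is a link (L1), and the displayed non-vanishing gives
$v \ge v_{kz}$.
If $w \le 0$, there is no link and $\pi$ is not a geodesic.
Then $|v| > \theta$ by Lemma~\ref{Lem:path}.

Suppose next that $v \in P(m_{z})$ enters $m_{k}$.
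Take a non-zero $\xi \in N_{k,2u+2}$.
By Lemma~\ref{Lem:path} and a comparison of degrees, we have
$b_{s}\gamma_{d(s),D}\gamma_{D,k}\xi \neq 0$ for some $s$ with
$D = u - s \ge d(s)$.
In particular $u > 0$.
Now \eqref{Eq:prop} gives $\gamma_{D,k}\eta^{h}\xi \neq 0$ for
$0 \le h \le \mu(D) - s$.
Since $v$ enters $m_{k}$, we get $\mu(D) - s + 1 \le a$.
If $u = s_{0} + d(s_{0})$ for some $s_{0}$, then $s \le s_{0}$ and
$D \ge d(s_{0})$.
In this case there is a link (L2), and $v \ge v_{kz}$.
Otherwise there is no link and $D > d(s)$, so $|v| > \theta$.

Finally, let $l$ be the other spin vertex.
By reversal, we may assume that $v \in P(m_{l})$ enters $m_{k}$.
Let $r, j, w$ be as in (L3) for the direction $l \to k$, and let $(G_{s})$ be
the chain of $v$.
Since $v_{k,2u+2} > 0$, some $G_{s}$ contains $G^{(j')}$, where
$w' := a_{l} - s + 1 = r + 2j'$.
The later terms contain it too, so $w' \le a$.
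Thus $j \le j'$ and $w \le w' \le \min(a_{x}, a_{y})$, and $v$ dominates the
vector described in (L3).
If $2j < d(1)$, this vector is $v_{kl}$.
Otherwise there is no link, and $|v| \ge \delta_{j} > \theta$.
\end{proof}

Let $\J_{kl}$ be the ideal of $\Z[A_{i,t}^{-1}]$ generated by $A^{-v_{kl}}$
if the legs $k,l$ are linked, and by all the $A^{-v}$ with $|v| > \theta$
otherwise.

\begin{Prop}
\label{Prop:split}
For $\{k,l,l'\} = \{x,y,z\}$, we have
\begin{align*}
F(m_{k}m_{l}) &\equiv F(m_{k})F(m_{l}) \pmod{\J_{kl}}, \\
F(m_{k}m_{l}m_{l'}) &\equiv F(m_{k})F(m_{l}m_{l'})
\pmod{\J_{kl} + \J_{kl'}}.
\end{align*}
The same holds after reversing all the monomials and ideals.
\end{Prop}

\begin{proof}
Let $v$ be a minimal exponent of the difference, and apply
Lemma~\ref{Lem:sing}.
Suppose $k \neq z$, as we may for the first congruence.
Then $v$ enters or leaves $m_{k}$.
By (Q1), it is a sum of contributions from the other legs, and
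Lemma~\ref{Lem:pair} applies to one of them.

Suppose $k = z$.
If $v \in P^{*}(m_{z})$ and $v = v_{x} + v_{y}$ with $v_{l} \in P(m_{l})$,
choose $l$ with $v_{l} \neq 0$ and $u_{l}$ as small as possible.
Then $v$ leaves $m_{l}$ by \eqref{Eq:cone}.
In the other case, $v \in P(m_{z})$ and $v_{l} \in P^{*}(m_{l})$.
Choose $l$ with $v_{l} \neq 0$ and $u_{l} + a_{l}$ as large as possible.
Then $v$ enters $m_{l}$.
Lemma~\ref{Lem:pair} applies in both cases.
The last assertion holds because the conclusion of Lemma~\ref{Lem:sing} is
invariant under reversal.
\end{proof}

\subsection{Leading terms}
Two links with a common leg $k$ form a \emph{corner} if $k \neq z$, or if
$k = z$ and neither weight involves a vertex beyond $d(1)$.
The links form a \emph{fork} if both start or both end at $k$.
Otherwise they are \emph{in series}.
The weight of a corner is
\begin{equation}
\label{Eq:sigma}
\sigma = \beta_{kl} + \beta_{kl'} - \min(w_{kl}, w_{kl'})
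\sum_{i \in \supp\beta_{kl} \cap \supp\beta_{kl'}} \alpha_{i}.
\end{equation}
We also define
$$
\mathcal{E} = F(m_{k}m_{l}m_{l'}) - F(m_{k}m_{l})F(m_{l'})
- F(m_{k}m_{l'})F(m_{l}) + F(m_{k})F(m_{l})F(m_{l'}).
$$
We write $\mathcal{E}^{\mathrm{cl}}$ and $\J^{\mathrm{cl}}_{ll'}$ for the
images under $A^{-v} \mapsto e^{-|v|}$.

\begin{Prop}
\label{Prop:lead}
For a configuration $\bu$, we have the following.
\begin{enumerate}
\item If $k$ and $l$ are linked, then $\beta_{kl}$ is the unique minimal
exponent of $\chi(m_{k})\chi(m_{l}) - \chi(m_{k}m_{l})$.
\item For a corner, $\mathcal{E}^{\mathrm{cl}}$ is divisible by $e^{-\sigma}$
modulo $\J_{ll'}^{\mathrm{cl}}$.
If $e^{-\sigma} \notin \J_{ll'}^{\mathrm{cl}}$, its coefficient is $1$ for a
fork and $0$ for links in series.
\end{enumerate}
\end{Prop}

\begin{proof}
In (1), we take $k \neq z$ and put $v = v_{kl}$.
In (2), we put $v = v_{kl} \vee v_{kl'}$.
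Proposition~\ref{Prop:split} shows that $\mathcal{E}$ lies in both
$\J_{kl} + \J_{ll'}$ and $\J_{kl'} + \J_{ll'}$.
Hence $A^{-v}$ divides $\mathcal{E}$ modulo $\J_{ll'}$.

We first compare $|v|$ with $\sigma$.
Restrict to the support of $v$.
There $m_{k}$ is a string $Y_{i,p_{1}} \cdots Y_{i,p_{a}}$ at a minuscule
vertex.
Let $w, w' \le a$ be the two widths.
One of the two link vectors has all its entries at most $1$.
Consider a vertex in both supports, at distance $h$ from $i$.
At this vertex, an outgoing link of width $w$ begins in degree
$p_{a-w+1} + 1 + h$ and occupies at least $w$ successive degrees of the
appropriate parity.
It occupies exactly these degrees unless it is of type (L3) with $j \ge 1$.
Symmetrically, an incoming link of width $w'$ ends in degree
$p_{w'} - 1 - h$.
So the coefficient of $|v_{kl} \wedge v_{kl'}|$ at this vertex is
$\min(w,w')$ for a fork.
For links in series it is at most $\max(0, w+w'-a-1) < \min(w,w')$.
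Thus $|v| = \sigma$ for a fork, and $|v| > \sigma$ for links in series.

It remains to compute the coefficient of $A^{-v}$ in (1) and for a fork.
By (Q3), we may reverse the monomials so that the links start at $k$.
Each link vector then comes from a chain for $m_{k}$, and $v$ comes from the
termwise sum of these chains.
Hence $c_{m_{k}}(v) = 1$.

We claim that $v$ has no decomposition into elements of
$P(m_{k}), P(m_{l}), P(m_{l'})$ other than $v + 0 + 0$, where $l'$ is omitted
in (1).
If $m_{l}$ is a string, then $v$ enters $m_{l}$.
A non-zero element of $P(m_{l})$ leaves $m_{l}$, so it is not bounded by $v$.
The same applies to $l'$.
For $l = z$, use (Q1) to split the contribution of $m_{z}$ among its maximal
strings.
If the link is a reversed (L2), then at the vertex of each such string all
the degrees in $v$ are smaller than that of its last factor.
So every contribution vanishes.
If the link is (L1), let $D$ be the first vertex whose string contributes,
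and let $s$ be the least index with $d(s) = D$.
Then $s \le w$.
By \eqref{Eq:cone}, the term $\ee_{D,2s+D-1}$ of $v$ comes from $m_{k}$.
By Proposition~\ref{Prop:KR}, all the later terms of $v$ at $D$ also come
from $m_{k}$.
This contradiction proves the claim.

We have $\langle m_{l}, v \rangle > 0$.
For $l \neq z$, this is because $v$ enters $m_{l}$.
For $l = z$, the formulas (L1) and (L2) give the value $w - (w-1) = 1$.
Lemma~\ref{Lem:vanish} now yields $c_{m_{k}m_{l}}(v) = 0$.
Together with Proposition~\ref{Prop:split}, this proves (1).
For a fork, we also have $c_{m_{k}m_{l'}}(v) = 0$.
By the claim and (Q1), the monomial $A^{-v}$ occurs only in the last term of
$\mathcal{E}$, where its coefficient is $1$.
\end{proof}

\begin{Lem}
\label{Lem:direction}
Assume that $m_{z}$ is not a string.
Suppose that $m_{k}$ gives a link $k \to z$ and $m_{k}'$ gives a link
$z \to k$, with the same weight $\beta$.
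Then the coefficient of $e^{-\beta-\theta'}$ in
$\chi(m_{k}'m_{z}) - \chi(m_{k}m_{z})$ is positive.
\end{Lem}

\begin{proof}
Put $d = d(1)$ and $c = \mu(d)$, so that $\beta = w\theta_{k}(d)$ with
$w \le c$.
We restrict to the subdiagram $\{k, 0, \ldots, d'\}$ of type $\mathrm{A}$.
There $m_{z}$ is the product of a string at $d$ and a string at $d'$.
For $d \le i \le d'$, let $\nu_{i}$ be the thin element of $P$ of the second
string with support $\{i+1, \ldots, d'\}$.
It belongs to $P(m_{z})$ by (Q2).
We count the monomials of weight $\beta + \theta'$ that are lost in passing
from each product to its top factor.

For $k \to z$, extend the last row of the link vector to the vertex $i$, and
add $\nu_{i}$.
This gives $d'-d+1$ distinct exponents $v$ of $F(m_{k})F(m_{z})$.
Suppose that one of them lies in $P(m_{k}m_{z})$.
Apply Lemma~\ref{Lem:eta} to the consecutive factors of the ladder
$Y_{k,-1}Y_{d,2+d} \cdots Y_{d,2c+d}$.
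Since $N_{k,t} = 0$ for $t < 0$, a non-zero vector of $N_{d,d+1}$ can be
detected only by the form attached to $Y_{k,-1}$, along the geodesic.
Then \eqref{Eq:prop} gives $v_{d,2c+d+1} > 0$, contrary to $w \le c$.
Thus at least $d'-d+1$ monomials are lost.

For $z \to k$, a lost exponent $v$ dominates the link vector.
Hence the two agree at the vertices $k, 0, \ldots, d$.
As $v$ enters $m_{k}'$, this string contributes nothing to $v$.
By \eqref{Eq:cone}, the string at $d'$ contributes nothing at these vertices,
so its contribution is some $\nu_{i}$.
By Proposition~\ref{Prop:KR}, the string at $d$ then contributes a unique
monomial, with coefficient $1$.
The case $i = d'$ does not occur in $F(m_{z})$.
Indeed, $d'$ is an end of the subdiagram, so every non-zero path from $d'$ is
a geodesic.
The vector of $N$ at $d'$ would be detected by $b_{c}\gamma_{d,d'}$, and
\eqref{Eq:prop} would produce a second vector at $d'$.
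Thus at most $d'-d$ monomials are lost.
\end{proof}


\section{The classification in type $\mathrm{D}$}
\label{Sec:class}

We now compare two configurations by means of their links.

\subsection{Marks}
A configuration is \emph{admissible} if it has three links or two thin
links.
There are finitely many admissible configurations.

\begin{Def}
\label{Def:mark}
The \emph{marks} of two configurations are the following elements of
$\cQ^{+}$.
\begin{itemize}
\item[(M1)] Suppose that two legs have a link of weight $\beta$ in one
configuration and no link of that weight in the other.
Then $\beta$ is a mark favouring the first.
\item[(M2)] Suppose that $m_{z}$ is not a string, and that $k$ and $z$ have
links of the same weight $\beta$ and opposite directions.
Then $\beta + \theta'$ is a mark favouring the configuration with $k \to z$.
\item[(M3)] Suppose that two links have the same weights in both
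configurations and form a corner, which is a fork in exactly one of them.
Then the weight \eqref{Eq:sigma} is a mark favouring the other one.
\end{itemize}
We say that $\bu$ \emph{beats} $\bu'$ if there is a mark and all the minimal
marks favour $\bu$.
\end{Def}

\begin{Thm}
\label{Thm:main}
Let $\lambda$ be an irregular weight of type $\mathrm{D}_{n}$.
\begin{enumerate}
\item If $\bu$ and $\bu'$ are admissible, the minimal exponents of
$\chi(m(\bu')) - \chi(m(\bu))$ are the minimal marks.
The coefficient is positive exactly for those favouring $\bu$.
In particular, the two modules are equivalent if and only if there is no
mark.
\item Up to equivalence, the minimal affinizations of $\lambda$ are the
modules $L(m(\bu))$ such that $\bu$ is admissible and is beaten by no
admissible configuration.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{Thm:main} (1)]
Let $\beta \in \cQ^{+}$ be such that no mark is strictly smaller.
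We show that its coefficient has the asserted sign if $\beta$ is a mark, and
is zero otherwise.
Marks have connected support.
By (Q2), we may therefore assume that $J = \supp\beta$ is connected.

Suppose that $\beta$ is a mark (M1).
Only the two legs in question contribute on $J$.
In the other configuration they have no link of weight at most $\beta$, since
its weight would be a smaller mark.
Propositions~\ref{Prop:split} and \ref{Prop:lead} (1) give the sign.

Otherwise, the links of weight at most $\beta$ join the same set
$\mathcal{L}$ of pairs of legs in both configurations, with the same weights.
Suppose that $m_{z}$ is not a string on $J$, and that one of these links
involves $z$ and changes its direction.
Then the mark (M2) is at most $\beta$, and so it equals $\beta$.
Lemma~\ref{Lem:direction} gives the sign.

We may now assume that, for each pair $\{k,l\} \in \mathcal{L}$, the two
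monomials $m_{k}m_{l}$ are congruent on $J$.
Suppose that two links in $\mathcal{L}$ form a fork in both configurations,
or are in series in both.
Then $m(\bu)$ and $m(\bu')$ are congruent on $J$.
So the coefficient is zero, and $\beta$ is not a mark.
This covers the case $\#\mathcal{L} = 3$, because an acyclic triangle has
forks at two of its three vertices.
It also covers the case where $\beta > \theta$ and one of the configurations
has an unlinked pair.
Indeed, that configuration has two thin links.
They belong to $\mathcal{L}$, and their corner has weight $\theta < \beta$,
which is not a mark.

In the remaining cases, $e^{-\beta} \notin \J_{kl}^{\mathrm{cl}}$ for every
pair $\{k,l\} \notin \mathcal{L}$, in both configurations.
If $\#\mathcal{L} \le 1$, then $\beta$ is not a mark, and the coefficient is
zero by Proposition~\ref{Prop:split}.
If $\#\mathcal{L} = 2$, the two links form a corner, which is a fork in
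exactly one configuration.
On $J$, the difference of the characters equals the difference of the two
polynomials $\mathcal{E}^{\mathrm{cl}}$.
By Proposition~\ref{Prop:lead} (2), the coefficient vanishes unless
$\sigma \le \beta$.
In that case $\beta$ is the mark $\sigma$, and the fork has the larger
coefficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main} (2)]
Every class dominates a minimal one.
By (1), it suffices to show that a configuration $\bu'$ which is not
admissible is not minimal.
It has an unlinked pair $\{l,l'\}$.
Let $k$ be the third leg.
Choose $\bu$ such that both pairs containing $k$ have thin links, of type
(L1) whenever they involve $z$.
One of these two pairs has no thin link in $\bu'$.
By Propositions~\ref{Prop:split} and \ref{Prop:lead} (1), the weight of the
corresponding thin link is an exponent of
$\Delta = \chi(m(\bu')) - \chi(m(\bu))$.
This weight is less than $\theta$.

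Hence the support $J$ of a minimal exponent $\beta$ of $\Delta$ meets
$\supp\lambda$ on exactly two legs.
If these are $l$ and $l'$, then $\chi(m(\bu'))$ equals
$\chi(m_{l})\chi(m_{l'})$ on $J$, and the coefficient is positive by (Q1).
Otherwise $\beta \ge \beta_{0}$, where $\beta_{0}$ is the weight of the thin
link of $\bu$ between them.
If $\bu'$ has no such link, then $\beta = \beta_{0}$, and the coefficient is
positive.
If it has one, then the two monomials can fail to be congruent on $J$ only in
the situation of Lemma~\ref{Lem:direction}, with $d' \in J$.
Then $\beta = \beta_{0} + \theta'$, and the coefficient is again positive.
Thus $m(\bu)$ is strictly smaller than $m(\bu')$.
\end{proof}

\subsection{Weights supported at three vertices}

\begin{Cor}
\label{Cor:list}
Let $\lambda = a_{x}\varpi_{x} + a_{y}\varpi_{y} + M\varpi_{d}$.
The equivalence classes of minimal affinizations of $\lambda$ are represented,
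without repetition, by the following configurations.
\begin{enumerate}
\item For each leg, a configuration with two thin links in series at that
leg.
\item For $\{k,l\} = \{x,y\}$, the configurations $u_{l} = -a_{l}-1$,
$u_{k} = w - a_{k} - 2$, where
$$
a_{k} + 3 - \min(a_{x}, a_{y}) \le w \le \min(a_{k}, M).
$$
\item For each integer $j$ with $0 \le 2j < d$, the configurations
$u_{x} = w_{x} - a_{x} - 2$, $u_{y} = M + d + 1 - w_{y}$, where
$$
w_{x} + w_{y} = M + d + 2 - 2j, \qquad
w_{k} \le \min(a_{k},\, M,\, a_{k} + 2 - \rho_{j}) \quad (k = x,y),
$$
and $\rho_{j} = \min(j+1, a_{x}, a_{y})$.
\end{enumerate}
\end{Cor}

\begin{proof}
Up to reversal, a configuration with three links contains either
$l \to k \to z$ or $x \to z \to y$.
With $j$ as in (L3), Definition~\ref{Def:link} gives respectively
\begin{equation}
\label{Eq:sum}
w_{kl} + w_{kz} = w_{lz} + a_{k} + 2, \qquad
w_{xz} + w_{yz} = w_{xy} - 2j + M + d + 1.
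\end{equation}
In the first case $j = 0$, because $w_{kz} \le a_{k}$.
In both cases, the two links at the middle leg have width at least $3$.
So a configuration with two thin links has no third link.
It can be beaten only by one with the same two thin weights, and (M3) gives
the family (1).

Let $\bu$ have three links.
A configuration that beats $\bu$ must have three links, whose weights are at
most the corresponding weights of $\bu$.
This condition is sufficient if two of the inequalities are strict.
If the link between the first and last legs of $\bu$ has width at least $2$,
we move the first leg one step down, and we obtain a configuration that beats
$\bu$.
So assume that this width is $1$.

For $l \to k \to z$, a competitor has a thin link between $l$ and $z$.
Hence its middle leg is $k$, and \eqref{Eq:sum} forces it to have the same
weights.
This gives (2).

For $x \to z \to y$, we have $\beta_{xy} = \delta_{j}$.
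A competitor with middle leg $z$ has the same weights by \eqref{Eq:sum},
since a weight $w'\delta_{j'} < \delta_{j}$ satisfies $w' - 2j' > 1 - 2j$.
Consider a competitor with middle leg $k \in \{x,y\}$ and widths $w'$.
It has $w'_{xy} \le \rho_{j}$, and so
$w_{kz} \ge w'_{kz} \ge a_{k} + 3 - \rho_{j}$.
Conversely, suppose $w_{kz} \ge a_{k} + 3 - \rho_{j}$.
Then $\rho_{j} \ge 3$, and the widths $w'_{lz} = 1$, $w'_{xy} = \rho_{j}$,
$w'_{kz} = a_{k} + 3 - \rho_{j}$ define a configuration that beats $\bu$.
This gives (3).
Distinct members of the list have distinct link weights, so they are
inequivalent.
\end{proof}


\section{Orders two and zero}
\label{Sec:E}

In this section, $\g$ has type $\mathrm{D}$ or $\mathrm{E}$ and $\lambda$ is
irregular.
We write $m_{k}$ for the part of $m$ on the leg $k$.
We let $\theta$ be the sum of the simple roots of the smallest connected
subdiagram that meets $\supp\lambda$ on every leg.

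\subsection{Order two}
Fix a leg $k$, and let $l, l'$ be the other two.
Consider the monomials of weight $\lambda$ for which $m_{k}m_{l}$ and
$m_{k}m_{l'}$ are ladders.
If $m_{k}$ is not a string, there is only one up to congruence.
If $m_{k}$ is a string, there are two.
In the first, $m^{\mathrm{ser}}$, the leg $l$ precedes $k$ and the leg $l'$
follows it.
In the second, $m^{\mathrm{fork}}$, both legs follow $k$.

\begin{Thm}
\label{Thm:two}
For each leg $k$, exactly one of these congruence classes gives a minimal
affinization.
If $m_{k}$ is a string, it is the class of $m^{\mathrm{ser}}$.
\end{Thm}

\begin{proof}
Let $m$ be one of these monomials, and let $m' \preceq m$.
By restriction and Theorem~\ref{Thm:CP}, the monomial $m'$ is also one of
them.
So it suffices to show that $m^{\mathrm{ser}}$ is strictly smaller than
$m^{\mathrm{fork}}$.

We first show that $F(m_{l}m_{l'}) = F(m_{l})F(m_{l'})$ for
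$m^{\mathrm{fork}}$.
Both ladders run away from the trivalent vertex $0$, and their first factors
$Y_{i,p}$ have the same value $c = p - \dist(i,0)$.
If the equality fails, Lemma~\ref{Lem:sing} gives a non-zero
$v \in P(m_{l}) \cap P^{*}(m_{l'})$, possibly after exchanging $l$ and $l'$.
By (Q2), each component of its support meets both legs, and so contains $0$.
Apply Lemma~\ref{Lem:eta} to $v \in P^{*}(m_{l'})$ and the consecutive
factors of $m_{l'}$.
Starting from a non-zero vector at $0$, Lemma~\ref{Lem:path} (1) and
\eqref{Eq:prop} produce a vector at $0$ which the first factor detects along
the geodesic.
Hence $v_{0,c-1} > 0$.
This contradicts \eqref{Eq:cone} for $m_{l}$.

Let $\beta$ be a minimal exponent of
$\chi(m^{\mathrm{fork}}) - \chi(m^{\mathrm{ser}})$.
By (Q3), its support meets $\supp\lambda$ on both $l$ and $l'$.
If it misses $\supp\lambda$ on $k$, the coefficient is positive by the
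previous paragraph and (Q1).
Otherwise $\beta \ge \theta$.
It remains to see that the coefficient of $e^{-\theta}$ is $1$.

Restrict to $\supp\theta$, where the three monomials are strings, and discard
all the $A^{-v}$ with $v$ not thin.
By Proposition~\ref{Prop:KR} (2), a thin vector of one string can enter
another only if their product is a ladder.
It then dominates the thin vector supported on the geodesic between them.
This happens for the pairs $\{k,l\}$ and $\{k,l'\}$, and we denote the two
vectors by $v_{kl}$ and $v_{kl'}$.
It does not happen for $\{l,l'\}$.
Lemma~\ref{Lem:sing} now shows, as in Section~\ref{Sec:links}, that
$\mathcal{E}$ is divisible by $A^{-v}$ with $v = v_{kl} \vee v_{kl'}$.
For $m^{\mathrm{ser}}$, this vector has two different degrees at $0$, so
$\mathcal{E} = 0$.
For $m^{\mathrm{fork}}$, we have $|v| = \theta$ and $c_{m_{k}}(v) = 1$, and
$v$ enters both $m_{l}$ and $m_{l'}$.
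By Lemma~\ref{Lem:vanish} and (Q1), only the last term of $\mathcal{E}$
contains $A^{-v}$, and so $\mathcal{E} = A^{-v}$.
The last three terms of $\mathcal{E}^{\mathrm{cl}}$ agree for the two
monomials, which completes the proof.
\end{proof}

The three choices of $k$ give inequivalent modules, as one sees by
restricting to the subdiagrams of type $\mathrm{A}$.

\subsection{Order zero}

\begin{Thm}
\label{Thm:zero}
The following monomials give minimal affinizations of order zero.
\begin{enumerate}
\item In type $\mathrm{D}_{n}$ with $n \ge 6$, in the numbering of
Section~\ref{Sec:links},
$$
Y_{x,-1}Y_{x,1}Y_{x,3} \cdot Y_{3,5}Y_{3,7}Y_{3,9} \cdot
Y_{y,11}Y_{y,13}Y_{y,15}.
$$
\item In types $\mathrm{E}_{6}, \mathrm{E}_{7}, \mathrm{E}_{8}$, in Bourbaki's
numbering,
$$
Y_{3,1}Y_{3,3} \cdot Y_{2,5}Y_{2,7} \cdot Y_{5,9}Y_{5,11}.
$$
\end{enumerate}
\end{Thm}

\begin{proof}
In both cases no two of the strings form a ladder, so the order is zero.
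The first monomial is the member of Corollary~\ref{Cor:list} (3) with
$j = 1$ and $w_{x} = w_{y} = 3$.

Let $m$ be the second monomial.
Consider two strings of length two at vertices $i, i'$ at distance two in a
diagram of type $\mathrm{A}$.
Let their degrees differ by $h \ge 0$.
Suppose that the tensor product of the two modules is reducible.
By Lemma~\ref{Lem:sing} and Proposition~\ref{Prop:KR}, the module $E_{i}$ is
then non-zero at $i'$ in degree $h-2$ or $h-4$.
For the subdiagrams $\{3,4,2\}$ and $\{2,4,5\}$, the only degree available is
$2$, so $h \in \{4,6\}$.
For the vertices $3, 5$ in $\{1,3,4,5,6\}$, the degrees are $2$ and $4$, so
$h \in \{4,6,8\}$.

The three differences for $m$ are $4, 4, 8$, and all three products are
reducible by Lemma~\ref{Lem:vanish}.
Here we use the chain $G \subset G$ for $h = 4$ and the chain $0 \subset G'$
for $h = 8$, where $G$ and $G'$ are generated at $i'$ in degrees $2$ and $4$.
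Now let $m' \preceq m$.
By restriction, $m'$ consists of three strings, and its three products are
reducible as well.
One of its three differences is the sum of the other two, so they are
$4, 4, 8$.
Hence $m'$ is congruent to $m$.
\end{proof}

\begin{thebibliography}{CP96b}

\bibitem[C95]{C95} V.~Chari,
\emph{Minimal affinizations of representations of quantum groups: the rank
$2$ case}, Publ. Res. Inst. Math. Sci. \textbf{31} (1995).

\bibitem[CP95]{CP95} V.~Chari and A.~Pressley,
\emph{Minimal affinizations of representations of quantum groups: the
nonsimply-laced case}, Lett. Math. Phys. \textbf{35} (1995).

\bibitem[CP96a]{CP96a} V.~Chari and A.~Pressley,
\emph{Minimal affinizations of representations of quantum groups: the simply
laced case}, J. Algebra \textbf{184} (1996).

\bibitem[CP96b]{CP96b} V.~Chari and A.~Pressley,
\emph{Minimal affinizations of representations of quantum groups: the
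irregular case}, Lett. Math. Phys. \textbf{36} (1996).

\bibitem[Da98]{Da98} I.~Damiani,
\emph{La $R$-matrice pour les alg\`ebres quantiques de type affine non tordu},
Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998).

\bibitem[FM01]{FM01} E.~Frenkel and E.~Mukhin,
\emph{Combinatorics of $q$-characters of finite-dimensional representations
of quantum affine algebras}, Comm. Math. Phys. \textbf{216} (2001).

\bibitem[FR99]{FR99} E.~Frenkel and N.~Reshetikhin,
\emph{The $q$-characters of representations of quantum affine algebras and
deformations of $\mathcal{W}$-algebras}, Contemp. Math. \textbf{248} (1999).

\bibitem[H10]{H10} D.~Hernandez,
\emph{Simple tensor products}, Invent. Math. \textbf{181} (2010).

\bibitem[HL16]{HL16} D.~Hernandez and B.~Leclerc,
\emph{A cluster algebra approach to $q$-characters of Kirillov-Reshetikhin
modules}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem[MP19]{MP19} A.~Moura and F.~Pereira,
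\emph{On tensor products of a minimal affinization with an extreme
Kirillov-Reshetikhin module for type $A$},
Algebr. Represent. Theory \textbf{22} (2019).

\bibitem[MP]{MP} A.~Moura and F.~Pereira,
preprint on minimal affinizations of order two in type $\mathrm{D}$.

\bibitem[MY14]{MY14} E.~Mukhin and C.~A.~S.~Young,
\emph{Affinization of category $\mathcal{O}$ for quantum groups},
Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem[N01]{N01} H.~Nakajima,
\emph{Quiver varieties and finite dimensional representations of quantum
affine algebras}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[N04]{N04} H.~Nakajima,
\emph{Quiver varieties and $t$-analogs of $q$-characters of quantum affine
algebras}, Ann. of Math. \textbf{160} (2004).

\bibitem[P14]{P14} F.~Pereira,
\emph{Classification of the type $D$ irregular minimal affinizations},
Ph.D. thesis, Universidade Estadual de Campinas, 2014.

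\bibitem[VV03]{VV03} M.~Varagnolo and E.~Vasserot,
\emph{Perverse sheaves and quantum Grothendieck rings},
Studies in memory of Issai Schur, Progr. Math. \textbf{210},
Birkh\"auser, 2003.

\bibitem[VV23]{VV23} M.~Varagnolo and E.~Vasserot,
\emph{Critical convolution algebras and quantum loop groups}, preprint, 2023.

\end{thebibliography}

\end{document}
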